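\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Le}{\mathcal{L}_\varepsilon}

\begin{document}

\title{Uniform Boundary Observability of Periodic\\ Wave Equations without Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of F.~Lin and Z.~Shen on the uniform
boundary observability of low-frequency waves in a medium of period $\e$.
The proof is the classical multiplier method, with derivatives replaced by differences over
periods. It uses neither correctors nor the homogenized equation.
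It applies to $C^2$ domains and to systems, and it allows eigenvalues up to
$C\e^{-1}$ in place of $C\e^{-1/2}$.
\end{abstract}

\section{Introduction}\label{section-1}

This paper concerns boundary observation, with constants independent of $\e>0$, for the wave operator
$\partial_t^2+\Le$, where
\[
\Le=-\operatorname{div}\big(A^\e\nabla\big),\qquad A^\e(x)=A(x/\e).
\]
The real $d\times d$ matrix $A$ is assumed to be symmetric and elliptic,
\begin{equation}\label{ellipticity}
A(y)^T=A(y),\qquad \mu|\xi|^2\le\langle A(y)\xi,\xi\rangle\le\mu^{-1}|\xi|^2
\quad\text{for } y,\xi\in\R^d,
\end{equation}
with $\mu>0$, to be periodic,
\begin{equation}\label{periodicity}
A(y+z)=A(y)\quad\text{for } y\in\R^d,\ z\in\Z^d,
\end{equation}
and to be Lipschitz continuous,
\begin{equation}\label{Lip}
|A(x)-A(y)|\le M|x-y|\quad\text{for } x,y\in\R^d.
\end{equation}

Fix a bounded domain $\Omega\subset\R^d$, and let $u=u_\e$ solve
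\begin{equation}\label{BVP}
\left\{
\begin{aligned}
&(\partial_t^2+\Le)u=0 &&\text{in }\Omega\times(0,T],\\
&u=0 &&\text{on } S_T=\partial\Omega\times[0,T],\\
&u(\cdot,0)=\varphi_0,\quad \partial_tu(\cdot,0)=\varphi_1 &&\text{in }\Omega.
\end{aligned}
\right.
\end{equation}
Its energy
\[
E=\int_\Omega\big\{\langle A^\e\nabla\varphi_0,\nabla\varphi_0\rangle+\varphi_1^2\big\}\,dx
\]
is comparable to $\|\nabla\varphi_0\|_{L^2(\Omega)}^2+\|\varphi_1\|_{L^2(\Omega)}^2$,
with constants that depend only on $\mu$.
The Hilbert Uniqueness Method of J.-L.~Lions \cite{Lions} reduces uniform boundary controllability to the
observability inequalities
\begin{equation}\label{upper}
\frac1T\int_0^T\!\!\int_{\partial\Omega}|\nabla u|^2\,d\sigma dt\le CE
\end{equation}
and
\begin{equation}\label{lower}
cE\le \frac1T\int_0^T\!\!\int_{\partial\Omega}|\nabla u|^2\,d\sigma dt,
\end{equation}
with $C,c>0$ independent of $\e$. These fail for general data \cite{ABR}, so high frequencies must be removed.
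Let $\{\psi_{\e,k}\}$ be an orthonormal basis of $L^2(\Omega)$ formed by Dirichlet eigenfunctions of $\Le$,
with eigenvalues $\lambda_{\e,1}\le\lambda_{\e,2}\le\cdots$, and put
\[
\mathcal A_N=\operatorname{span}\{\psi_{\e,k}:\ \lambda_{\e,k}\le N\}.
\]
Our purpose is to give an elementary proof of the following theorem, which
F.~Lin and Z.~Shen proved for $C^3$ domains \cite[Theorem 1.1]{LS}.

\begin{thm}\label{main-1}
Let $A$ satisfy \eqref{ellipticity}--\eqref{Lip}, and let $\Omega$ be a bounded $C^2$ domain.
Let $\e>0$, and let $u$ solve \eqref{BVP} with $\varphi_0,\varphi_1\in\mathcal A_N$.
\begin{enumerate}
\item[\rm(i)] If $T>0$ and $N\le C_0T^{-1}\e^{-1/2}$, then
\begin{equation}\label{upper-T}
\int_0^T\!\!\int_{\partial\Omega}|\nabla u|^2\,d\sigma dt\le C(1+T)E,
\end{equation}
where $C$ depends only on $d$, $\mu$, $C_0$, $M$ and $\Omega$. In particular, \eqref{upper} holds for $T\ge1$.
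\item[\rm(ii)] There are $c_0,T_0,c>0$, depending only on $d$, $\mu$ and $\Omega$, such that
\eqref{lower} holds whenever $T\ge T_0$ and $N\le c_0T^{-1}\e^{-1/2}$.
\end{enumerate}
\end{thm}

In \cite{LS}, part (i) is written as \eqref{upper}, with $T$ tacitly bounded away from zero.
This restriction is necessary even for the Laplacian (Remark \ref{remark-T}), and \eqref{upper-T}
is the form that holds for every $T$.

We know of three earlier proofs in dimensions $d\ge2$. All of them compare the oscillating problem with the homogenized one.
The proof in \cite{LS} first establishes a convergence rate for waves in the energy norm, by means of
the Dirichlet corrector $\Phi_\e$ and flux correctors. It then uses the boundary Lipschitz estimate of
M.~Avellaneda and F.~Lin \cite{AL} and a lower bound for $|\det\nabla\Phi_\e|$ on $\partial\Omega$
due to C.~Kenig, F.~Lin and Z.~Shen \cite{KLS}.
J.~Geng, S.~Wang and W.~Wang \cite{GWW} reached $N\le\delta\e^{-1}$, for scalar equations and small $\delta$.
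They combine the corrector estimates of \cite{KLS} with compactness, unique continuation and a spectral criterion for observability.
Z.~Huang and J.~Zhuge \cite{HZ} reached $N\le\delta\e^{-4/3}$ in $C^{2,1}$ domains, using
a second-order expansion and a commutator estimate for the $\Le$-harmonic extension.
The range $N\le\delta\e^{-2}$ is known in one dimension \cite{Castro} and is conjectured in general \cite{LS}.

The proof given here works with $u$ alone. Beyond standard facts about Sobolev spaces, it needs only
the regularity of the distance to a $C^2$ boundary and the qualitative fact that $\psi_{\e,k}\in H^2(\Omega)$.
In particular, the convergence rate of \cite[Theorem 1.2]{LS} is neither used nor reproved.
What we actually obtain is the following stronger statement.

\begin{thm}\label{main-2}
Let $A$, $\Omega$ and $u$ be as in Theorem \ref{main-1}. For all $\e,N,T>0$,
\begin{equation}\label{main-upper}
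\int_0^T\!\!\int_{\partial\Omega}|\nabla u|^2\,d\sigma dt\le C\big(1+T+TN\min\{\e,1\}\big)E,
\end{equation}
where $C$ depends only on $d$, $\mu$, $M$ and $\Omega$.
There are $\delta,c>0$ and $T_0\ge1$, depending only on $d$, $\mu$ and $\Omega$, such that
\begin{equation}\label{main-lower}
\frac{cE}{1+\e N}\le\frac1T\int_0^T\!\!\int_{\partial\Omega}|\nabla u|^2\,d\sigma dt
\qquad\text{if } T\ge T_0\text{ and } N\le\delta\e^{-2}.
\end{equation}
\end{thm}

Thus, for any $C_0$, both \eqref{upper} and \eqref{lower} hold if $N\le C_0\e^{-1}$, $\e\le\delta/C_0$ and $T\ge T_0$.
This contains the observability theorem of \cite{GWW}, though not that of \cite{HZ}.
The factor $1+\e N$ is the one that appears in the upper bound for eigenfunctions in \cite{KLS}.

Let us outline the argument. The classical multipliers $h\cdot\nabla u$ fail because they put a derivative on $A^\e$,
which costs $\e^{-1}$. Translations by vectors of $\e\Z^d$ commute with $\Le$ and cost nothing.
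We extend $u$ by zero to $\R^d$ and use two multipliers built from such translations.
The first is $u(x)-u(x+\e z)$, with $z\in\Z^d$ pointing out of $\Omega$. It equals $u$ in a boundary layer of width
comparable to $\e$, so it bounds the energy in that layer. This gives \eqref{main-upper}.
The second is $x\cdot\nabla u+\frac d2u$, with each derivative replaced by a central difference of step $\e$.
Its boundary values are controlled by the energy in the same layer. This gives \eqref{main-lower}.

The idea of replacing a derivative by a difference over one period in Rellich identities is due to
C.~Kenig and Z.~Shen \cite[Section 3]{KS}, who used it for elliptic boundary value problems.
Lemma \ref{layer} is a hyperbolic version of their boundary layer estimates. Testing with translates that stay in
$H_0^1(\Omega)$ is also familiar from the difference quotient method in Lipschitz domains \cite{Savare}.
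The second multiplier is a discrete form of the dilation multiplier of Rellich and Morawetz (see \cite{Lions}).
Such discrete forms are used for finite difference schemes \cite{IZ} and in Mourre theory on lattices \cite{GM}.
The step we have not found elsewhere is Lemma \ref{dilation}, a div-curl type estimate which shows that this
multiplier remains coercive for oscillating coefficients.

Nothing below uses that the equation is scalar. The same proof applies to systems
with $a_{ij}^{\alpha\beta}=a_{ji}^{\beta\alpha}$ and with the inequalities in \eqref{ellipticity}
valid for all $\xi\in\R^{m\times d}$; the constants then also depend on $m$.

\section{Preliminaries}\label{section-2}

From now on $A$, $\Omega$ and $u$ are as in Theorem \ref{main-1}.
Constants depend only on $d$, $\mu$ and $\Omega$, except in Lemma \ref{Rellich} and in the upper bounds
\eqref{upper-T} and \eqref{main-upper}, where the further dependence is stated.

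Let $n$ be the outward unit normal, let $\rho$ be the signed distance to $\partial\Omega$, negative in $\Omega$, and put
\[
\Sigma_r=\{x:\ -r<\rho(x)<0\}.
\]
Since $\Omega$ is $C^2$, there is $r_0\in(0,1]$ with the following properties \cite[Section 14.6]{GT}.
The function $\rho$ is $C^2$ on $\{|\rho|<2r_0\}$, and $\nabla\rho=n$ on $\partial\Omega$.
The map $(x,s)\mapsto x+sn(x)$ is a $C^1$ diffeomorphism from $\partial\Omega\times(-2r_0,2r_0)$ onto $\{|\rho|<2r_0\}$,
and $\rho(x+sn(x))=s$.

\emph{Functions on $\Omega$ are always extended by zero to $\R^d$.} This includes $\Le v$, which is computed in $\Omega$.
On $\partial\Omega$, $\nabla v$ denotes the trace from inside.
An integral with no domain is taken over $\R^d$, and $\|\cdot\|$ is the norm of $L^2(\R^d)$. We write
\[
a(v,w)=\int\langle A^\e\nabla v,\nabla w\rangle\,dx,\qquad \tau_yv(x)=v(x+y),
\]
and recall that
\begin{equation}\label{shift}
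\|v-\tau_yv\|\le|y|\,\|\nabla v\|\qquad\text{for } v\in H^1(\R^d).
\end{equation}
For $v\in H^2(\Omega)\cap H_0^1(\Omega)$ and $w\in H^1(\R^d)$, Green's formula reads
\begin{equation}\label{Green}
a(v,w)=\int(\Le v)\,w\,dx+\int_{\partial\Omega}\langle A^\e\nabla v,n\rangle\, w\,d\sigma.
\end{equation}

Because $A$ is Lipschitz and $\Omega$ is $C^2$, each $\psi_{\e,k}$ lies in $H^2(\Omega)$ \cite[Theorem 8.12]{GT}.
The solution is a finite sum $u=\sum_{\lambda_{\e,k}\le N}\alpha_k(t)\psi_{\e,k}$ with
$\alpha_k''+\lambda_{\e,k}\alpha_k=0$, which justifies all the integrations by parts below.
The numbers $E_k=\lambda_{\e,k}\alpha_k^2+(\alpha_k')^2$ do not depend on $t$. Hence, at every time,
\begin{equation}\label{energy}
a(u,u)+\|u_t\|^2=\sum_k E_k=E,\qquad
\|\Le u\|^2+a(u_t,u_t)=\sum_k\lambda_{\e,k}E_k\le NE,
\end{equation}
where $u_t=\partial_tu$. We may assume $E>0$. Then, by Poincar\'e's inequality,
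\begin{equation}\label{bottom}
N\ge\lambda_{\e,1}\ge\lambda_*,\qquad\text{where }\lambda_*=\lambda_*(\mu,\Omega)>0.
\end{equation}

The next two lemmas do not involve periodicity. The first is the usual Rellich estimate at small scales
(compare \cite[Section 4]{KLS}).

\begin{lemma}\label{Rellich}
Let $v\in H^2(\Omega)\cap H_0^1(\Omega)$ and $0<r\le\min\{\e,r_0\}$. Then
\[
\int_{\partial\Omega}|\nabla v|^2\,d\sigma\le\frac Cr\int_{\Sigma_r}|\nabla v|^2\,dx+Cr\|\Le v\|^2,
\]
where $C$ depends only on $d$, $\mu$, $M$ and $\Omega$.
\end{lemma}

\begin{proof}
Let $h=(1+\rho/r)\nabla\rho$ in $\Sigma_r$ and $h=0$ in the rest of $\Omega$. Then $h=n$ on $\partial\Omega$,
$|h|\le1$, and $|\nabla h|+|\nabla A^\e|\le C/r$. Consider
\[
V=2\langle h,\nabla v\rangle A^\e\nabla v-\langle A^\e\nabla v,\nabla v\rangle h .
\]
On $\partial\Omega$ the vector $\nabla v$ is parallel to $n$, so
$\langle V,n\rangle=\langle A^\e\nabla v,\nabla v\rangle\ge\mu|\nabla v|^2$.
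In $\operatorname{div}V$, by the symmetry of $A$, all second derivatives of $v$ cancel except for the term
$-2\langle h,\nabla v\rangle\Le v$. Thus
$|\operatorname{div}V|\le Cr^{-1}|\nabla v|^2+2|\nabla v||\Le v|$ in $\Sigma_r$, while $V=0$ in the rest of $\Omega$.
The divergence theorem and Cauchy's inequality finish the proof.
\end{proof}

\begin{lemma}\label{trace}
Let $v\in H_0^1(\Omega)$ and $|y|\le r\le r_0$. Then
\[
\int_{\partial\Omega}|\tau_yv|^2\,d\sigma\le Cr\int_{\Sigma_r}|\nabla v|^2\,dx.
\]
\end{lemma}

\begin{proof}
By density we may take $v\in C_0^\infty(\Omega)$. For $x\in\partial\Omega$ we have $\rho(x+rn(x)+y)\ge r-|y|\ge0$,
so $v$ vanishes at this point. Therefore
\[
|v(x+y)|^2\le r\int_0^r|\nabla v(x+sn(x)+y)|^2\,ds.
\]
Integration over $\partial\Omega$ bounds the left side of the claim by
$Cr\int_{\{\rho>0\}}|\nabla v(x+y)|^2dx$. If $\rho(x)>0$ and $x+y\in\Omega$, then $x+y\in\Sigma_r$, and the lemma follows.
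\end{proof}

\section{Difference estimates}\label{section-3}

Set $R=2d$ and $\Sigma=\Sigma_{R\e}$. We first bound the energy of $u$ in this layer.

\begin{lemma}\label{layer}
There is $\e_0\in(0,r_0/R]$, depending only on $\Omega$, such that for $\e\le\e_0$,
\begin{equation}\label{layer-0}
\Lambda:=\frac1\e\int_0^T\!\!\int_\Sigma|\nabla u|^2\,dxdt\le C(1+T+T\e N)E.
\end{equation}
\end{lemma}

\begin{proof}
For each $p\in\partial\Omega$, choose $z\in\Z^d$ with $\langle z,n(p)\rangle>R$, and then a ball $B$ centered at $p$
so small that $|\rho|<r_0$ and $\langle z,\nabla\rho\rangle>R$ on $2B$.
Finitely many of these balls cover $\partial\Omega$. Attach to each of them a function $0\le\eta\in C_0^\infty(B)$, so that
the functions $\eta$ sum to $1$ near $\partial\Omega$.
Take $\e_0\le r_0/R$ so small that the sum is $1$ on $\Sigma_{R\e_0}$ and that each $\e_0|z|$ is less than the radius of its ball.

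Fix one triple $(B,z,\eta)$ and put $\tau=\tau_{\e z}$ and $w=u-\tau u$.
For $x\in B$ we have $\rho(x+\e z)>\rho(x)+R\e$, so $\tau u=0$ on $B\cap\{\rho>-R\e\}$. Consequently,
\begin{equation}\label{layer-1}
\eta w\in H_0^1(\Omega)\qquad\text{and}\qquad w=u\ \text{ on } B\cap\Sigma .
\end{equation}
By \eqref{shift} and \eqref{energy},
\begin{equation}\label{layer-2}
\|w\|^2\le C\e^2E\qquad\text{and}\qquad\|w_t\|^2\le C\e^2NE.
\end{equation}

Write $\ell(f,g)=\langle A^\e\nabla f,\nabla g\rangle-f_tg_t$. Testing the wave equation with $\eta w$ gives
\[
\int_0^T\!\!\int\eta\,\ell(u,w)\,dxdt
=-\int_0^T\!\!\int w\,\langle A^\e\nabla u,\nabla\eta\rangle\,dxdt-\Big[\int\eta\,u_tw\,dx\Big]_0^T
\le C\e(1+T)E.
\]
Since $\ell$ is symmetric and $\tau u=u-w$,
\[
\ell(w,w)=2\ell(u,w)+\ell(\tau u,\tau u)-\ell(u,u).
\]
Periodicity gives $\ell(\tau u,\tau u)=\tau\big(\ell(u,u)\big)$. Hence, by a change of variables,
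\[
\int\eta\,\big\{\ell(\tau u,\tau u)-\ell(u,u)\big\}\,dx
=\int\big\{\eta(x-\e z)-\eta(x)\big\}\,\ell(u,u)\,dx\le C\e E.
\]
The last three displays show that $\int_0^T\!\int\eta\,\ell(w,w)\,dxdt\le C\e(1+T)E$.
With \eqref{layer-1} and \eqref{layer-2} we conclude that
\[
\mu\int_0^T\!\!\int_\Sigma\eta\,|\nabla u|^2\,dxdt
\le\int_0^T\!\!\int\eta\,\big\{\ell(w,w)+w_t^2\big\}\,dxdt
\le C\e(1+T+T\e N)E.
\]
Summing over the balls gives \eqref{layer-0}.
\end{proof}

We turn to the second multiplier. Let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and define
\[
D_j=\frac{\tau_{\e e_j}-\tau_{-\e e_j}}{2\e},\qquad
X=\frac12\sum_{j=1}^d\big(x_jD_j+D_jx_j\big),
\]
where $x_j$ acts by multiplication. Explicitly,
\begin{equation}\label{X}
Xv=\sum_{j=1}^d\Big\{x_jD_jv+\frac14\big(\tau_{\e e_j}v+\tau_{-\e e_j}v\big)\Big\}.
\end{equation}
Each $D_j$ is skew-symmetric on $L^2(\R^d)$ and, by periodicity, commutes with multiplication by $A^\e$.
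So $X$ has the same two properties on compactly supported functions. As $A^\e$ is symmetric, it follows that
\begin{equation}\label{skew}
\int f\,Xf\,dx=0\qquad\text{and}\qquad\int\langle A^\e F,XF\rangle\,dx=0
\end{equation}
for compactly supported $f\in L^2(\R^d)$ and $F\in L^2(\R^d;\R^d)$; here $X$ acts on each component of $F$.

\begin{lemma}\label{dilation}
Let $\e\le\e_0$ and $v\in H^2(\Omega)\cap H_0^1(\Omega)$. Then
\begin{equation}\label{dilation-0}
a(v,v)\le2\int(\Le v)\,Xv\,dx+C\e\|\Le v\|\,\|\nabla v\|
+C\e^{-1/2}\|\nabla v\|_{L^2(\partial\Omega)}\|\nabla v\|_{L^2(\Sigma)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Dv=(D_1v,\dots,D_dv)$. By \eqref{X} we have $\nabla Xv=X\nabla v+Dv$, so \eqref{skew} gives
\begin{equation}\label{dilation-1}
a(v,Xv)=\int\langle A^\e\nabla v,Dv\rangle\,dx.
\end{equation}
We compare $Dv$ with the gradient of the average
\[
\overline v=(2\e)^{-d}\int_{[-\e,\e]^d}\tau_yv\,dy,
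\]
and measure the errors by
\[
\Theta=\sup_{|y|\le R\e}|a(v,v-\tau_yv)|.
\]
By averaging, $|a(v,v-\overline v)|\le\Theta$. Integration in $y_j$ shows that $\partial_j\overline v$ is the average of
$\tau_yD_jv$ over $\{y\in[-\e,\e]^d:\ y_j=0\}$. Therefore, by \eqref{shift},
\[
\|\partial_j\overline v-D_jv\|\le R\e\|\nabla D_jv\|=\frac R2\,\|\nabla(v-\tau_{2\e e_j}v)\|.
\]
For $y=2\e e_j$, periodicity gives $a(\tau_yv,\tau_yv)=a(v,v)$, and so
\[
a(v-\tau_yv,v-\tau_yv)=2a(v,v-\tau_yv)\le2\Theta.
\]
Thus $\|\nabla\overline v-Dv\|\le C\Theta^{1/2}$. Now \eqref{dilation-1} yields
\[
a(v,v)-a(v,Xv)=a(v,v-\overline v)+\int\langle A^\e\nabla v,\nabla\overline v-Dv\rangle\,dx
\le\Theta+C\,a(v,v)^{1/2}\Theta^{1/2},
\]
and by Cauchy's inequality,
\begin{equation}\label{dilation-2}
a(v,v)\le2a(v,Xv)+C\Theta.
\end{equation}

It remains to apply Green's formula \eqref{Green} to the two terms on the right.
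By Lemma \ref{trace},
$\|\tau_yv\|_{L^2(\partial\Omega)}\le C\e^{1/2}\|\nabla v\|_{L^2(\Sigma)}$ for $|y|\le R\e$.
In view of \eqref{X}, this also gives $\|Xv\|_{L^2(\partial\Omega)}\le C\e^{-1/2}\|\nabla v\|_{L^2(\Sigma)}$.
Using \eqref{shift} and the fact that $v=0$ on $\partial\Omega$, we obtain
\begin{align*}
a(v,Xv)&\le\int(\Le v)\,Xv\,dx+C\e^{-1/2}\|\nabla v\|_{L^2(\partial\Omega)}\|\nabla v\|_{L^2(\Sigma)},\\
\Theta&\le C\e\|\Le v\|\,\|\nabla v\|+C\e^{1/2}\|\nabla v\|_{L^2(\partial\Omega)}\|\nabla v\|_{L^2(\Sigma)}.
\end{align*}
Since $\e\le1$, inserting these bounds in \eqref{dilation-2} proves \eqref{dilation-0}.
\end{proof}

\section{Uniform boundary observability}\label{section-4}

In this section we write
\[
I=\int_0^T\!\!\int_{\partial\Omega}|\nabla u|^2\,d\sigma dt.
\]

\begin{proof}[\bf Proof of Theorem \ref{main-2}]
We begin with the upper bound. Let $r=\min\{\e,\e_0\}\le\min\{\e,1\}$. By Lemma \ref{Rellich} and \eqref{energy},
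\[
I\le\frac Cr\int_0^T\!\!\int_{\Sigma_r}|\nabla u|^2\,dxdt+CrTNE.
\]
If $\e\le\e_0$, the first term is at most $C\Lambda$, and Lemma \ref{layer} applies.
If $\e>\e_0$, it is at most $CTE$. In both cases \eqref{main-upper} follows.

For the lower bound, let $N\le\delta\e^{-2}$ with $\delta\le\lambda_*\e_0^2$. Then $\e\le\e_0$ by \eqref{bottom}.
The wave equation, \eqref{energy} and the first identity in \eqref{skew} give
\[
\frac d{dt}\int u_t\,u\,dx=E-2a(u,u),\qquad
\frac d{dt}\int u_t\,Xu\,dx=-\int(\Le u)\,Xu\,dx.
\]
Hence, by Lemma \ref{dilation} with $v=u(\cdot,t)$ and by \eqref{energy},
\[
E\le\frac d{dt}\int u_t\,(u-4Xu)\,dx+C\e N^{1/2}E
+C\e^{-1/2}\|\nabla u\|_{L^2(\partial\Omega)}\|\nabla u\|_{L^2(\Sigma)}.
\]
By \eqref{X}, \eqref{shift} and Poincar\'e's inequality, $\|u-4Xu\|_{L^2(\Omega)}\le C\|\nabla u\|$.
So $\big|\int u_t(u-4Xu)\,dx\big|\le CE$ at every time, and integration over $[0,T]$ yields
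\[
TE\le C_1E+C_1\delta^{1/2}TE+C_1I^{1/2}\Lambda^{1/2},
\]
with $C_1=C_1(d,\mu,\Omega)\ge1$. Take $T_0=4C_1$ and $\delta=\min\{\lambda_*\e_0^2,(4C_1)^{-2}\}$.
For $T\ge T_0$, the first two terms on the right sum to at most $TE/2$. By Lemma \ref{layer},
\[
(TE)^2\le4C_1^2\,I\Lambda\le C\,I\,(1+\e N)\,TE,
\]
which is \eqref{main-lower}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-1}]
In case (i) we have $TN\min\{\e,1\}\le TN\e^{1/2}\le C_0$, so \eqref{upper-T} follows from \eqref{main-upper}.
In case (ii), take $T_0\ge1$ and $\delta$ from Theorem \ref{main-2}. Then $\e N^2\le c_0^2$, and \eqref{bottom} gives
\[
\e N\le c_0^2\lambda_*^{-1},\qquad \e^2N=(\e N)^2N^{-1}\le c_0^4\lambda_*^{-3}.
\]
Choose $c_0$ so that the first bound is at most $1$ and the second at most $\delta$.
Then \eqref{main-lower} implies \eqref{lower}.
\end{proof}

\begin{remark}\label{remark-T}
The constant in \eqref{upper} cannot stay bounded as $T\to0$. Take $\Omega=(0,\pi)$, $A=1$, $\e=1$,
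$\varphi_1=0$ and $\varphi_0=\sum_{k=1}^Kk^{-1}\sin kx$.
The condition $N=K^2\le C_0T^{-1}$ holds for all small $T$. As $T\to0$, the left side of \eqref{upper} tends to
$|\varphi_0'(0)|^2+|\varphi_0'(\pi)|^2\ge K^2$, whereas $E=\pi K/2$ and $K$ is arbitrary.
\end{remark}

\begin{remark}
The inequalities \eqref{upper} and \eqref{lower} are the only input of the duality argument at the end of
\cite[Section 4]{LS}. That argument produces controls, bounded in $L^2(S_T)$ uniformly in $\e$, which drive
the projection of the state on $\mathcal A_N$ to rest at time $T$.
By Theorem \ref{main-2} it applies whenever $T\ge T_0$, $N\le C_0\e^{-1}$ and $\e\le\delta/C_0$.
\end{remark}

\end{document}
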